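\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{qtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bcal}{\mathcal B}
\newcommand{\jcal}{\mathcal J}
\newcommand{\hal}{\operatorname{H}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\conc}{{}^\frown}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Transitivity and monotone normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is called transitive if every normal neighbornet on it
contains a transitive neighbornet, that is, if its fine
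quasi-uniformity has a base of transitive relations. Stratifiable
spaces and generalized ordered spaces are known to be transitive.

We construct in ZFC a non-archimedeanly quasi-metrizable space that is
not transitive, answering a question of Fletcher and Lindgren. The
example is a tree of height $\omega_1$, and it is monotonically normal
and hereditarily paracompact.

From it we obtain a monotonically normal space in which no point has a
closure-preserving local quasi-base. So the local version of the
Gruenhage--Junnila theorem $M_3\Rightarrow M_2$ is false, and a
monotonically normal space need not be utterly normal.
\end{abstract}

\maketitle

\section{Transitive neighbornets}

All spaces in this paper are $T_1$. A {\em neighbornet} on a space $X$
is a relation $U\subs X\times X$ such that
$U(x)=\{y:\pair{x,y}\in U\}$ is a neighborhood of $x$ for each
$x\in X$. It is {\em transitive} iff $y\in U(x)$ implies
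$U(y)\subs U(x)$. It is {\em normal} iff there are neighbornets $U_n$
with $U_0=U$ and $U_{n+1}\circ U_{n+1}\subs U_n$ for all $n<\omega$.
The normal neighbornets form the fine quasi-uniformity of $X$. The
space $X$ is called {\em transitive} iff every normal neighbornet on
$X$ contains a transitive neighbornet.

A {\em quasi-metric} satisfies the axioms of a metric except, possibly,
symmetry. A quasi-metric $\varrho$ is {\em non-archimedean} iff
$$\varrho(x,z)\le\max\{\varrho(x,y),\varrho(y,z)\}$$
for all $x,y,z$. The following criterion is standard, see \cite{FL}.

\begin{lemma}\label{lm:na}
A space $X$ is non-archimedeanly quasi-metrizable iff it has transitive
neighbornets $N_0\supset N_1\supset\dots$ such that
$\{N_m(x):m<\omega\}$ is a neighborhood base at $x$ for each $x\in X$.
\end{lemma}

Indeed, given the $N_m$, let $\varrho(x,y)$ be the infimum of $2$ and
of those $2^{-m}$ for which $y\in N_m(x)$. For the converse, take the
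balls of radius $2^{-m}$.

It follows that a transitive quasi-metrizable space is
non-archimedeanly quasi-metrizable. Hence the Kofner plane \cite{Ko1},
which is quasi-metrizable but not non-archimedeanly so, is not
transitive. Further non-transitive spaces were given by K\"unzi in
\cite{Ku1}. The converse question goes back to Fletcher and Lindgren
\cite{FL}: {\em is every non-archimedeanly quasi-metrizable space
transitive?} As far as we know, it has remained open. We refer to
\cite{Ku2} for the history of the subject. The main positive results on
transitivity are the following.

\begin{qtheorem}[Junnila \cite{Ju}, Kofner \cite{Ko2,Ko3}]
Orthocompact semi-stratifiable spaces, generalized ordered spaces, and
spaces with an ortho-base are transitive.
\end{qtheorem}

Our aim is to answer the question of Fletcher and Lindgren negatively,
with an example that is close to these classes. A space $X$ is {\em
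monotonically normal} (in short: MN) iff one can assign to each open
set $U$ and each $x\in U$ an open set $\hal(x,U)$ in such a way that
\begin{enumerate}[(1)]
\item $x\in\hal(x,U)\subs U$,
\item $\hal(x,U)\cap\hal(y,V)\ne\emptyset$ implies $x\in V$ or
$y\in U$.
\end{enumerate}
Such an $\hal$ is a {\em monotone normality operator}. Both
stratifiable spaces and generalized ordered spaces are MN, and both are
transitive by the theorem just quoted. Our example will be MN too. In
section \ref{sc:cp} we shall use it to settle a problem about local
bases in MN spaces. The results we quote serve only as background, and
the proofs do not depend on them.

\section{A space from a labelled tree}

We start from an idea of Juh\'asz, Soukup and Szentmikl\'ossy
\cite[section 3]{JSS}. They fix a filter $F(x)$ on the set $S_x$ of
immediate successors of each node $x$ of a tree, and consider the space
$X(F)$ in which $V$ is open iff $V\cap S_x\in F(x)$ for all $x\in V$.
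They show that
\begin{equation}\label{eq:H}
\hal(x,V)=\{y: x\le y \text{ and } [x,y]\subs V\}
\end{equation}
is a monotone normality operator on $X(F)$, whatever the filters are.
This leaves the filters free to be chosen for another purpose. (Other
MN topologies on trees are studied by Nyikos in \cite{Ny}.)

We keep the operator \eqref{eq:H} and make the topology coarser. A
neighborhood of $x$ will contain every path from $x$ that always moves
within a prescribed filter set, including the nodes of the path at
limit levels. Moreover, each node will carry a label, and every label
will be available at every position.

\begin{definition}
Let $\Lambda$ be the set of all sequences $c:\omega\to[0,\infty)$ that
converge to $0$. Let $Y$ be the set of all pairs $x=\pair{a_x,b_x}$
such that
$$a_x:\alpha\to\omega\quad\text{and}\quad b_x:\alpha+1\to\Lambda$$
for some $\alpha=\hgt(x)<\omega_1$. We put $x\le y$ iff $a_x\subs a_y$
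and $b_x\subs b_y$. The {\em label} of $x$ is $c_x=b_x(\hgt(x))$. For
$x\le y$ the set of {\em steps} between $x$ and $y$ is
$$\st(x,y)=\{a_y(\beta):\hgt(x)\le\beta<\hgt(y)\}.$$
\end{definition}

Thus $Y$ is a tree of height $\omega_1$ and of cardinality
$\mathfrak c$. If $x\le y\le z$ then
$\st(x,z)=\st(x,y)\cup\st(y,z)$. The next two properties are immediate
from the definition.

\begin{fact}\label{fa:tree}
Let $c\in\Lambda$.
\begin{enumerate}[(i)]
\item For each $x\in Y$ and $k<\omega$ there is an immediate successor
$y$ of $x$ with $\st(x,y)=\{k\}$ and $c_y=c$.
\item If $s_0<s_1<\dots$ in $Y$ then there is a node $w$ with $c_w=c$
whose predecessors are exactly the nodes lying below some $s_i$. For
this $w$ we have $\st(s_j,w)=\bigcup_{i\ge j}\st(s_i,s_{i+1})$.
\end{enumerate}
\end{fact}

\begin{definition}
For $x\in Y$ and $m<\omega$ let
$$N_m(x)=\{y\ge x: k\ge m \text{ for all } k\in\st(x,y)\}.$$
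We give $Y$ the topology generated by the sets $N_m(x)$.
\end{definition}

The sets $N_m(x)$ decrease with $m$, and
\begin{equation}\label{eq:N}
y\in N_m(x)\quad\text{implies}\quad
[x,y]\subs N_m(x)\ \text{ and }\ N_m(y)\subs N_m(x).
\end{equation}
So $\{N_m(x):m<\omega\}$ is a neighborhood base at $x$. Note that if
$F(x)$ is the trace of the neighborhood filter of $x$ on $S_x$, then
every open subset of $Y$ is open in $X(F)$.

Call a set $A\subs N_0(x)$ {\em initial at $x$} iff $[x,y]\subs A$
whenever $y\in A$.

\begin{lemma}\label{lm:closed}
If $A$ is initial at $x$ then $A$ is closed in $Y$.
\end{lemma}

\begin{proof}
Let $z\notin A$. If $z<x$ then $N_m(z)\cap N_0(x)=\emptyset$ for any
$m>a_x(\hgt(z))$. Otherwise $N_0(z)\cap A=\emptyset$. Indeed, if
$z\le y\in A$ then $z$ and $x$ are comparable, hence
$z\in[x,y]\subs A$.
\end{proof}

\begin{theorem}\label{tm:Y}
The space $Y$ is zero-dimensional, non-archimedeanly quasi-metrizable
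and MN. Every open cover of a subspace of $Y$ has a disjoint open
refinement, so $Y$ is hereditarily paracompact.
\end{theorem}

\begin{proof}
By lemma \ref{lm:closed}, singletons are closed and each $N_m(x)$ is
clopen. By \eqref{eq:N} each $N_m$ is a transitive neighbornet, so
lemma \ref{lm:na} applies.

Define $\hal$ by \eqref{eq:H}. If $y\in\hal(x,V)$ and $N_m(y)\subs V$
then $N_m(y)\subs\hal(x,V)$ by \eqref{eq:N}. Thus $\hal(x,V)$ is open.
The rest is as in \cite{JSS}: if $z\in\hal(x,U)\cap\hal(y,V)$ then $x$
and $y$ are comparable, and if, say, $x\le y$ then
$y\in[x,z]\subs U$.

Finally, let an open cover of $A\subs Y$ be given. For $x\in A$ choose
$m(x)$ such that $G_x=N_{m(x)}(x)\cap A$ lies in a member of the cover.
By recursion on height, select a node $x\in A$ iff $x\notin G_u$ for
all selected $u<x$. The sets $G_x$ with $x$ selected cover $A$. They
are pairwise disjoint, for if $u\le x$ and $G_u\cap G_x\ne\emptyset$
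then $x\in G_u$ by \eqref{eq:N}.
\end{proof}

\section{Distances and non-transitivity}

The labels played no part in the definition of the neighborhoods. We
now use them to define a normal neighbornet, by the usual device of
minimizing over finite chains. One may think of $c_x(k)$ as the price
of a segment that starts at $x$ and contains the step $k$.

\begin{definition}
For $x\le y$ put $r(x,y)=\sup\{c_x(k):k\in\st(x,y)\}$, with
$r(x,x)=0$, and
$$d(x,y)=\inf\Big\{\sum_{l<n}r(x_l,x_{l+1}):
n<\omega,\ x=x_0\le x_1\le\dots\le x_n=y\Big\}.$$
If $x\not\le y$ then we put $d(x,y)=\infty$. For $\eps>0$ we write
$$D(x,\eps)=\{y\in Y:d(x,y)<\eps\}.$$
\end{definition}

\begin{lemma}\label{lm:d}
The function $d$ has the following properties.
\begin{enumerate}[(i)]
\item $d(x,x)=0$ and $d(x,z)\le d(x,y)+d(y,z)$.
\item If $x\le u\le y$ then $d(x,u)\le d(x,y)$.
\item Each $D(x,\eps)$ is a clopen neighborhood of $x$.
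\item If $x\le w$ and $z$ is an immediate successor of $w$ with
$\st(w,z)=\{k\}$, then
$$d(x,z)\ge\inf\{c_u(k)+d(x,u):x\le u\le w\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), concatenate chains. For (ii), cut a chain from $x$ to $y$ at
$u$. This does not increase its sum.

As $c_x$ converges to $0$, there is an $m$ with $c_x(k)\le\eps/2$ for
all $k\ge m$, and then $N_m(x)\subs D(x,\eps)$. Together with (i), this
shows that the sets $D(x,\eps)$ are open. By (ii) the set $D(x,\eps)$
is initial at $x$, hence closed. This proves (iii).

For (iv), take a chain from $x$ to $z$ and let $u$ be its last term
different from $z$. Then $x\le u\le w$. The part of the chain up to $u$
contributes at least $d(x,u)$, and $r(u,z)\ge c_u(k)$ because
$k\in\st(u,z)$.
\end{proof}

The next theorem is the core of the paper. In its proof we lay down,
one above the other, infinitely many pairs of nodes whose distances are
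nearly maximal subject to stronger and stronger conditions. A suitably
labelled node on top of them allows us to improve one of these pairs.

\begin{theorem}\label{tm:unb}
For every transitive neighbornet $W$ on $Y$ and every real number $B$
there are nodes $x\le y$ with $y\in W(x)$ and $d(x,y)>B$.
\end{theorem}

\begin{proof}
Assume, on the contrary, that $d(x,y)\le B$ whenever $x\le y$ and
$y\in W(x)$. For each $x\in Y$ fix $t(x)<\omega$ with
$N_{t(x)}(x)\subs W(x)$. We write $\eps_i=2^{-i}$.

By recursion on $i<\omega$ we define nodes $s_i$, natural numbers
$m_i$, and non-negative reals $v_i$ and $\lambda(k)$. Let $s_0$ be any
node, $m_0=0$ and $v_{-1}=B$. Suppose that $s_i$, $m_i$, $v_{i-1}$, and
$\lambda(k)$ for $k<m_i$, have been defined. Let $P_i$ be the set of
all pairs $\pair{x,y}$ such that
$$s_i<x\le y,\qquad y\in W(x)\cap N_{m_i}(s_i),$$
and for every $k<m_i$ we have
\begin{enumerate}
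\item[(a$_i$)] $c_u(k)+d(x,u)\ge\lambda(k)-\eps_i$ \ whenever
$x\le u\le y$,
\item[(b$_i$)] $c_u(k)+v_{i-1}\ge\lambda(k)-\eps_i$ \ whenever
$s_i<u<x$.
\end{enumerate}
This set is not empty: it contains $\pair{x,x}$ if $x$ is an immediate
successor of $s_i$ with step $m_i$ whose label agrees with $\lambda$
below $m_i$. Put
$$v_i=\sup\{d(x,y):\pair{x,y}\in P_i\},$$
so that $0\le v_i\le B$, and pick $\pair{x_i,y_i}\in P_i$ with
\begin{equation}\label{eq:opt}
d(x_i,y_i)>v_i-\eps_i.
\end{equation}
Let $s_{i+1}=y_i$, choose $m_{i+1}>\max\{m_i,t(y_i)\}$, and set
\begin{equation}\label{eq:lambda}
\lambda(k)=v_i+2\eps_i\qquad\text{for } m_i\le k<m_{i+1}.
\end{equation}
This completes the recursion. Observe that $s_i<s_{i+1}$ and
$s_{i+1}\in N_{m_i}(s_i)$.

\begin{lemma}\label{lm:dec}
For every $i<\omega$ we have $v_i\le v_{i-1}$, moreover
\begin{equation}\tag{$*_i$}
c_u(k)+v_{i-1}\ge\lambda(k)-\eps_i
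\quad\text{whenever } s_i<u\le s_{i+1} \text{ and } k<m_i.
\end{equation}
\end{lemma}

\begin{proof}
We know that $v_0\le v_{-1}$. Assuming $v_i\le v_{i-1}$, we prove
$(*_i)$ and $v_{i+1}\le v_i$.

For $u<x_i$, the inequality in $(*_i)$ is (b$_i$) for the pair
$\pair{x_i,y_i}$. For $x_i\le u\le y_i$ it follows from (a$_i$),
because $d(x_i,u)\le d(x_i,y_i)\le v_i\le v_{i-1}$.

To get $v_{i+1}\le v_i$ we check that $P_{i+1}\subs P_i$. Let
$\pair{x,y}\in P_{i+1}$. Then $s_i<x$ and
$y\in N_{m_{i+1}}(s_{i+1})\subs N_{m_i}(s_i)$. Condition (a$_{i+1}$)
implies (a$_i$). Condition (b$_i$) holds for $u\le s_{i+1}$ by $(*_i)$,
and for $u>s_{i+1}$ by (b$_{i+1}$) and $v_i\le v_{i-1}$.
\end{proof}

So the numbers $v_i$ decrease to a limit $v\ge0$. By \eqref{eq:lambda}
the sequence
$$c(k)=\lambda(k)-v$$
is non-negative and converges to $0$, that is, $c\in\Lambda$. Let $w$
be the node with label $c$ given by fact \ref{fa:tree}(ii) for the
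sequence $s_0<s_1<\dots$. Then $w\in N_{m_j}(s_j)$ for all $j$. In
particular $w\in N_{m_{j+1}}(y_j)\subs W(y_j)$. Since $y_j\in W(x_j)$
and $W$ is transitive, we obtain
\begin{equation}\label{eq:W}
W(w)\subs W(x_j)\qquad\text{for all } j<\omega.
\end{equation}

Now let $k_0=t(w)$ and let $i$ be the index with
$m_i\le k_0<m_{i+1}$. Let $z$ be the immediate successor of $w$ with
step $k_0$ and label $c$, and put $x=x_{i+1}$. We claim that
\begin{equation}\label{eq:main}
c_u(k)+d(x,u)\ge\lambda(k)-\eps_i
\quad\text{whenever } x\le u\le z \text{ and } k<m_{i+1}.
\end{equation}
For $u\le y_{i+1}$ this follows from (a$_{i+1}$). So assume that
$u>y_{i+1}=s_{i+2}$. By \eqref{eq:opt} and lemma \ref{lm:d}(ii),
$$d(x,u)>v_{i+1}-\eps_{i+1}.$$
We also have
$$c_u(k)+v_{i+1}\ge\lambda(k)-\eps_{i+1}.$$
Indeed, if $u<w$ then $s_j<u\le s_{j+1}$ for some $j\ge i+2$, and we
apply $(*_j)$ together with $v_{j-1}\le v_{i+1}$. If $u$ is $w$ or $z$
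then $c_u(k)=\lambda(k)-v$ and $v\le v_{i+1}$. Adding the last two
displayed inequalities gives \eqref{eq:main}.

Next we verify that $\pair{x,z}\in P_i$. Clearly $s_i<x\le z$. We have
$z\in N_{t(w)}(w)\subs W(w)\subs W(x)$ by \eqref{eq:W}. Moreover
$z\in N_{m_i}(s_i)$, because $w\in N_{m_i}(s_i)$ and $k_0\ge m_i$.
Condition (a$_i$) is contained in \eqref{eq:main}. Condition (b$_i$)
follows from $(*_i)$, $(*_{i+1})$ and $v_i\le v_{i-1}$, as
$x\le s_{i+2}$.

Consequently $d(x,z)\le v_i$. But lemma \ref{lm:d}(iv), applied with
\eqref{eq:main} for $k=k_0$ and with \eqref{eq:lambda}, yields
$$d(x,z)\ge\lambda(k_0)-\eps_i=v_i+\eps_i.$$
This contradiction proves the theorem.
\end{proof}

We can now answer the question of Fletcher and Lindgren.

\begin{corollary}\label{co:main}
There is a non-archimedeanly quasi-metrizable space of cardinality
$\mathfrak c$ that is not transitive. It may be chosen to be
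zero-dimensional, MN and hereditarily paracompact.
\end{corollary}

\begin{proof}
By theorem \ref{tm:Y}, it remains to see that $Y$ is not transitive.
Let $U_n(x)=D(x,2^{-n})$. By lemma \ref{lm:d} each $U_n$ is a
neighbornet and $U_{n+1}\circ U_{n+1}\subs U_n$. So $U_0$ is normal,
and by theorem \ref{tm:unb} it contains no transitive neighbornet.
\end{proof}

Trees of height $\omega$ are enough for the purposes of \cite{JSS}. In
our construction no countable height would do.

\begin{fact}
For each $\theta<\omega_1$ the subspace
$Y_\theta=\{x\in Y:\hgt(x)<\theta\}$ is transitive.
\end{fact}

\begin{proof}
Given a normal neighbornet $U_0$ on $Y_\theta$, choose neighbornets
$U_n$ with $U_{n+1}\circ U_{n+1}\circ U_{n+1}\subs U_n$. A finite
composition of relations $U_n$ with distinct indices, all greater than
$l$, is contained in $U_l$. This follows by induction on its length,
splitting it at the least index. Fix an injection
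$e:\theta\to\omega\setm\{0\}$, and for $x\in Y_\theta$ choose a set
$G(x)\subs U_{e(\hgt(x))}(x)$ of the form $N_m(x)\cap Y_\theta$. Heights
strictly increase along a $G$-chain without repetitions. Hence the
transitive closure of $G$ is a transitive neighbornet contained in
$U_0$.
\end{proof}

\section{Closure-preserving quasi-bases}\label{sc:cp}

A family of sets is {\em closure-preserving} iff for each of its
subfamilies the closure of the union is the union of the closures. A
family $\bcal$ is a {\em local quasi-base} at a point $p$ iff each
neighborhood of $p$ includes a member of $\bcal$ having $p$ in its
interior. Gruenhage \cite{Gr} and Junnila \cite{Ju} proved that the
classes $M_3$ and $M_2$ of Ceder \cite{Ce} coincide. In particular,
every point of a stratifiable space has a closure-preserving local
quasi-base.

Buck \cite{Bu} introduced local versions of these classes. A space is
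$m_2$ iff each point has a closure-preserving local quasi-base, and it
is $m_3$ iff each point has a cushioned local pair-base. Every MN space
is $m_3$. Indeed, if $y$ lies outside each member $U$ of some family of
open neighborhoods of $p$, then $\hal(y,X\setm\{p\})$ misses all the
corresponding sets $\hal(p,U)$.

This leads to the questions whether $m_3$ implies $m_2$, and whether at
least every MN space is $m_2$; see \cite{Bu,DRT,LL}. (In \cite{DRT} the
$m_2$-spaces are called weakly Japanese.) The answer is known to be
positive for generalized ordered spaces \cite{DRT} and for strongly
monotonically normal spaces \cite{LL}. To our knowledge the general
case has been open. A stratifiable space that is not $M_1$, as
announced by Chen and Wang in \cite{CW}, cannot decide it, because
stratifiable spaces are $m_2$.

We answer both questions negatively. The link with the previous section
is the following well-known observation, which underlies \cite{Ju}.

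\begin{lemma}\label{lm:cp}
If $\bcal$ is a closure-preserving family of closed subsets of $X$ then
$$W(x)=X\setm\bigcup\{B\in\bcal:x\notin B\}$$
defines a transitive neighbornet on $X$.
\end{lemma}

\begin{proof}
The set $W(x)$ is open and contains $x$. If $y\in W(x)$ then every
member of $\bcal$ that omits $x$ also omits $y$, so $W(y)\subs W(x)$.
\end{proof}

As $|Y^\omega|=\mathfrak c$, we may fix an almost disjoint family
$\{A_f:f\in Y^\omega\}$ of infinite subsets of $\omega$, indexed
without repetitions. We regard $\omega\times Y$ as the topological sum
of copies of $Y$.

\begin{definition}
For $f\in Y^\omega$ and $1\le n<\omega$ let
$$J(f,n)=\bigcup_{j\in A_f}\{j\}\times D(f(j),n).$$
Let $\jcal$ consist of all sets of the form
\begin{equation}\label{eq:J}
J=(m\times Y)\cup J(f_1,n_1)\cup\dots\cup J(f_l,n_l),
\end{equation}
where $m,l<\omega$. The space $Z$ is obtained by adding to the open
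subspace $\omega\times Y$ a point $p$ with the neighborhood base
$\{Z\setm J:J\in\jcal\}$.
\end{definition}

\begin{theorem}\label{tm:Z}
The space $Z$ is zero-dimensional, hereditarily paracompact and MN. It
is first countable at every point other than $p$, but $p$ has no
$\sigma$-closure-preserving local quasi-base.
\end{theorem}

\begin{proof}
By lemma \ref{lm:d}(iii) the members of $\jcal$ are clopen in
$\omega\times Y$, and they cover it. So $Z$ is a zero-dimensional $T_1$
space, first countable at the points of $\omega\times Y$. After
removing a clopen neighborhood of $p$ from a subspace of $Z$ we can
apply theorem \ref{tm:Y} to the rest. Hence $Z$ is hereditarily
paracompact.

For each $J\in\jcal$ fix a representation \eqref{eq:J}, and let $J^+$
be obtained from it by increasing each of $n_1,\dots,n_l$ by $1$. Then
$J\subs J^+$, and by the triangle inequality
\begin{equation}\label{eq:plus}
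\pair{j,x}\in J\quad\text{implies}\quad\{j\}\times D(x,1)\subs J^+.
\end{equation}
Let $U$ be open in $Z$. If $p\in U$ then choose $J\in\jcal$ with
$Z\setm J\subs U$ and put $\hal_Z(p,U)=Z\setm J^+$. If
$\pair{j,x}\in U$ then put
$$\hal_Z(\pair{j,x},U)=\{j\}\times\big(\hal(x,U_j)\cap D(x,1)\big),$$
where $U_j=\{y:\pair{j,y}\in U\}$ and $\hal$ is the operator
\eqref{eq:H} of $Y$. Condition (2) of monotone normality is inherited
from $Y$ for two points of $\omega\times Y$. If $\hal_Z(p,U)$ meets
$\hal_Z(\pair{j,x},V)$ then $\pair{j,x}\notin J$ by \eqref{eq:plus},
hence $\pair{j,x}\in U$. So $Z$ is MN.

Suppose now that $\bigcup_{j<\omega}\bcal_j$ is a local quasi-base at
$p$, where each $\bcal_j$ is closure-preserving. We may assume that the
families $\bcal_j$ increase and, as $Z$ is regular, that they consist
of closed sets. Lemma \ref{lm:cp}, applied to $\bcal_j$, gives a
transitive neighbornet on $Z$. Restrict it to $\{j\}\times Y$ and apply
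theorem \ref{tm:unb}. We obtain nodes $f(j)\le y_j$ with
$d(f(j),y_j)>j$ such that
\begin{equation}\label{eq:omit}
\text{every } B\in\bcal_j \text{ that omits } \pair{j,f(j)}
\text{ also omits } \pair{j,y_j}.
\end{equation}
This defines an $f\in Y^\omega$.

The set $Z\setm J(f,1)$ is a neighborhood of $p$, so it includes a
neighborhood $B$ of $p$ that belongs to some $\bcal_i$. Choose
$J\in\jcal$ with $Z\setm J\subs B$. If $j\in A_f$ and $j\ge i$ then
$\pair{j,f(j)}\notin B$. By \eqref{eq:omit} we get
$\pair{j,y_j}\notin B$, and so $\pair{j,y_j}\in J$.

However, each term of the union \eqref{eq:J} contains $\pair{j,y_j}$
for only finitely many $j\in A_f$. For $m\times Y$ this is obvious. For
$J(g,n)$ with $g\ne f$ it holds because $A_f\cap A_g$ is finite. For
$J(f,n)$ it holds because $d(f(j),y_j)>j$. As $A_f$ is infinite, we
have reached a contradiction.
\end{proof}

A regular space is {\em utterly normal} iff its points have
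neighborhood bases $\bcal_x$ such that whenever $B\in\bcal_x$ meets
$B'\in\bcal_y$, we have $x\in\overline{B'}$ or $y\in\overline B$. This
strengthening of monotone normality is due to Cairns, Junnila and
Nyikos. For the question whether the two notions differ, see
\cite{Co}.

\begin{corollary}
There is a hereditarily paracompact MN space that is not utterly
normal.
\end{corollary}

\begin{proof}
Suppose that the bases $\bcal_x$ witness that $Z$ is utterly normal.
For $y\ne p$ choose $B'\in\bcal_y$ with $p\notin\overline{B'}$. Then
$B'$ misses every $B\in\bcal_p$ with $y\notin\overline B$. So $\bcal_p$
is closure-preserving, contrary to theorem \ref{tm:Z}.
\end{proof}

One more use of the construction of \cite{JSS} spreads the behavior of
$p$ to all points. This time the sets of immediate successors carry a
topology as well as a filter.

\begin{theorem}\label{tm:all}
There is a MN space of cardinality $\mathfrak c$ in which no point has
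a $\sigma$-closure-preserving local quasi-base.
\end{theorem}

\begin{proof}
Let $Q=Z\setm\{p\}$ and let $X=Q^{<\omega}$. For $s\in X$ define
$\pi_s:Z\to X$ by $\pi_s(p)=s$ and $\pi_s(q)=s\conc q$ for $q\in Q$.
Call $V\subs X$ open iff $V_s=\pi_s^{-1}[V]$ is open in $Z$ for every
$s\in X$. This is a $T_1$ topology.

Each $\pi_s$ is an embedding. To see this, let $U$ be open in $Z$, and
for $E\subs Q$ let $C(E)$ be the set of all sequences that extend
$s\conc q$ for some $q\in E$. Put $V=C(U)$ if $p\notin U$, and
$V=X\setm C(Q\setm U)$ if $p\in U$. Then $V_s=U$, while $V_t$ is
$\emptyset$ or $Z$ for each $t\ne s$. So $V$ is open.

Now let $V$ be open in $X$ and $x\in V$. Put $K=\{x\}$ if $x$ is the
empty sequence, and
$$K=\pi_s\big[\hal_Z(q,V_s\setm\{p\})\big]\qquad\text{if } x=s\conc q.$$
Let $\hal_X(x,V)$ be the smallest set that includes $K$ and, together
with any of its elements $t$, includes $\pi_t[\hal_Z(p,V_t)]$. Then
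$x\in\hal_X(x,V)\subs V$. The preimage of $\hal_X(x,V)$ under $\pi_t$
is $\hal_Z(p,V_t)$ if $t\in\hal_X(x,V)$, it is
$\hal_Z(q,V_s\setm\{p\})$ if $x=s\conc q$ and $t=s$, and it is empty
otherwise. Thus $\hal_X(x,V)$ is open.

Assume that $z\in\hal_X(x,V)\cap\hal_X(x',V')$, where $x\ne x'$ and
$|x|\le|x'|$. Write $x'=s\conc q'$. Then $z$ extends $s\conc q''$ for
some $q''\in\hal_Z(q',V'_s\setm\{p\})$. If $|x|=|x'|$ then $x=s\conc q$
for some $q$, and $q''\in\hal_Z(q,V_s\setm\{p\})$. Hence $q\in V'_s$ or
$q'\in V_s$, that is, $x\in V'$ or $x'\in V$. If $|x|<|x'|$ then
$s\in\hal_X(x,V)$ and $q''\in\hal_Z(p,V_s)$. Since
$p\notin V'_s\setm\{p\}$, we get $q'\in V_s$, that is, $x'\in V$. So
$X$ is MN, and in particular regular.

If a point $s$ had a $\sigma$-closure-preserving local quasi-base, then
it would have one consisting of closed sets. The preimages of these
sets under $\pi_s$ would form such a quasi-base at $p$ in $Z$. This is
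impossible by theorem \ref{tm:Z}.
\end{proof}

Our examples have cardinality $\mathfrak c$ and contain uncountable
closed discrete sets. This leaves the following questions.

\begin{problem}
\begin{enumerate}
\item Is there in ZFC a non-archimedeanly quasi-metrizable space of
cardinality $\omega_1$ that is not transitive?
\item Is every Lindel\"of MN space transitive?
\item Does every point of a Lindel\"of MN space have a
closure-preserving local quasi-base?
\end{enumerate}
\end{problem}

\end{document}
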